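\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\def\BR{\mathrm{BR}}
\begin{document}

\title{How far ahead of muon experiments can searches for lepton flavor violation in kaon decays be?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conserved fermion-generation number allows $K_L^0\to e^\mp\mu^\pm$ and forbids $\mu\to e$ conversion. The CKM matrix breaks this number, and we calculate the resulting ratio of the two branching fractions. For left-handed quark currents we derive lower bounds on conversion that do not depend on how the Cabibbo angle is shared between up and down quarks. In the six-dimensional model that has been used to motivate new kaon searches, the ratio on aluminum is at least $0.045$, and this bound is attained. For right-handed and scalar currents, where conversion can vanish at tree level, we calculate the top-loop and long-distance contributions and find ratios from $7\times10^{-14}$ to $3\times10^{-11}$. No planned conversion experiment can then replace a kaon search.
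\end{abstract}

\section{Fermion generations, the generation number, and the comparison of kaon and muon searches}

The quarks and leptons of the Standard Model (SM) form three generations. Following Cahn and Harari \cite{CH}, one can give all fermions of a generation a common additive number $G$. The transition $d\bar s\to e^-\mu^+$ violates lepton flavor but conserves $G$. Conversion in a nucleus, $\mu^-+A\to e^-+A$, changes $G$ by one unit. Table~1 defines the observables for these two kinds of lepton flavor violation (LFV).

\begin{table}[h]
\caption{Present limits (90\% C.L.) and future sensitivities used here.}
\centering\small
\begin{tabular}{|l|c|c|}\hline
Observable & Limit & Future\\ \hline
$B_L=\BR(K_L^0\to e^\mp\mu^\pm)$ & $4.7\times10^{-12}$ \cite{exp} & $10^{-14}$ (suggested in \cite{L})\\
$B_+=\BR(K^+\to\pi^+\mu^+e^-)$ & $1.3\times10^{-11}$ \cite{exp} & \\
$F_A=\Gamma(\mu A\to eA)/\Gamma_{\rm capt}$ & $7\times10^{-13}$ (Au) \cite{exp} & $10^{-16}$ (Al; Mu2e, COMET \cite{Kuno})\\ \hline
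\end{tabular}
\end{table}

Landsberg \cite{L} based the case for new kaon experiments on this selection rule. In the six-dimensional model of Ref.~\cite{FLNT} (see also \cite{FLMT}) he found
\begin{equation}\label{old}
F_{\rm Ti}/B_L\simeq2\varepsilon_L^2=2\times10^{-4}\ \mbox{or}\ 2\times10^{-6}
\end{equation}
for a lepton mixing parameter $\varepsilon_L=10^{-2}$ or $10^{-3}$. Quark mixing was left out of this estimate.

That quark mixing contributes is now well known. It has been included in specific models for chosen alignments or in numerical scans \cite{models}. The closest general result is due to He, Tandean and Valencia \cite{HTV}. Working at tree level in the down-quark mass basis, they found that left-handed $s$--$d$ operators induce conversion through $V_{ud}V_{us}$. Their rate vanishes for right-handed operators, for scalar operators, and for one left-handed combination. In the global analysis \cite{DFGM}, the quoted low-energy limits on $s$--$d$ operators come from kaon decays.

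This leaves two questions, which we answer in Sections 3 and 4:
\begin{itemize}
\item[a)] The alignment of $G$ with the quark mass eigenstates is unknown. How small can conversion be made by choosing it?
\item[b)] When conversion vanishes at tree level, how large is it in fact?
\end{itemize}

\section{Phenomenology of kaon LFV-decays and of $\mu\to e$ conversion}

Let $f_1,f_2$ be quark fields of definite $G$. We consider the $G$-conserving interaction
\begin{eqnarray}\label{Lag}
{\cal L}&=&\sum_{X=L,R}(\bar e\gamma^\alpha P_X\mu)\sum_{f=u_L,d_L,u_R,d_R}c_f^X\,\bar f_2\gamma_\alpha f_1\nonumber\\
&&+\,c_S^L(\bar eP_R\mu)\,\bar d_{R2}d_{L1}+c_S^R(\bar eP_L\mu)\,\bar d_{L2}d_{R1}+{\rm h.c.}
\end{eqnarray}
The label $X$ is the electron chirality, and we set $m_e=0$. In the gauge-invariant basis of Ref.~\cite{Warsaw},
\[
c^L_{d_L}=C_{lq}^{(1)}+C_{lq}^{(3)},\qquad c^L_{u_L}=C_{lq}^{(1)}-C_{lq}^{(3)},\qquad c^R_{d_L}=c^R_{u_L}=C_{qe}.
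\]
Equation (\ref{Lag}) contains all seven $G$-conserving dimension-six operators that contribute to the kaon decays (they are listed in \cite{HTV}), together with the $u_R$ currents. We neglect lepton mixing unless stated otherwise. We do not consider additional operators tuned to cancel the conversion amplitude.

A quark mass eigenstate $q$ is a unit vector $\hat q=(\hat q_1,\hat q_2)$ in the $G$ basis. The current $\bar f_2\gamma_\alpha f_1$ therefore contains the diagonal current of the lightest quark of type $f$, with coefficient
\begin{equation}\label{T}
T_f=\hat f_2^*\hat f_1,\qquad |T_f|=\sin\theta_f\cos\theta_f,\qquad \sin\theta_f\equiv|\hat f_2|.
\end{equation}
Third-generation components of CKM size, $|\hat f_3|\lesssim10^{-2}$, change the bounds of Section~3 at the per cent level and are omitted there.

The down-type currents contain $\bar s\gamma_\alpha d$ and $\bar d\gamma_\alpha s$ with coefficients $\hat s_2^*\hat d_1$ and $\hat d_2^*\hat s_1$. The $K_L^0$ amplitude involves their sum, with a relative phase. Call this sum $a_L$ or $a_R$ according to the quark chirality. The Cauchy--Schwarz inequality gives $|a_{L,R}|\le1$ for any mixing.

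Using $\langle0|\bar s\gamma^\alpha\gamma_5d|K^0\rangle=if_Kp^\alpha$ and the Dirac equation, a chiral current with coefficient $c$ gives the $K^0$ amplitude $\frac12cf_Km_\mu\,\bar u_eP_{R,L}v_\mu$, up to a phase. The squared spinor factor sums to $m_K^2-m_\mu^2$. Adding both charge states of the $K_L^0$ decay, we obtain
\begin{eqnarray}
B_L&=&N_K\sum_X\left|a_Lc^X_{d_L}-a_Rc^X_{d_R}\pm\chi c_S^X\right|^2,\qquad
\chi=\frac{m_K^2}{m_\mu(m_s+m_d)}=23.9,\label{BL}\\
N_K&=&\frac{\tau(K_L^0)f_K^2m_\mu^2m_K}{64\pi}\left(1-\frac{m_\mu^2}{m_K^2}\right)^2=4.75\times10^{10}\ {\rm GeV}^4.\nonumber
\end{eqnarray}
Here $f_K=155.7$~MeV, $m_d=4.7$~MeV and $m_s=93.5$~MeV. The masses and $c_S^X$ are taken at 2~GeV. The scalar term is written for unmixed down quarks, the only case in which we use it, and its sign will not matter.

For nucleon couplings $g_V^{N,X}\bar N\gamma_\alpha N$ and $g_S^{N,X}\bar NN$ to the lepton bilinears of Eq.~(\ref{Lag}), the coherent conversion rate is \cite{KKO}
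\begin{equation}\label{FN}
F_A=\frac{4m_\mu^5}{\Gamma_{\rm capt}}\sum_X\Big|\sum_{N=p,n}\left(g_V^{N,X}V^N+g_S^{N,X}S^N\right)\Big|^2,
\end{equation}
where $V^N$ and $S^N$ are overlap integrals. Put $z_q^X=c^X_{q_L}T_{q_L}+c^X_{q_R}T_{q_R}$. Counting valence quarks gives $2g_V^p=2z_u+z_d$ and $2g_V^n=z_u+2z_d$. For vector interactions, therefore,
\begin{equation}\label{F}
F_A=N_K\,p_A\sum_X|z_u^X+k_Az_d^X|^2,\qquad
p_A=\frac{m_\mu^5(2V^p+V^n)^2}{\Gamma_{\rm capt}N_K},\quad k_A=\frac{V^p+2V^n}{2V^p+V^n}.
\end{equation}
The constants are given in Table~2. Spin-dependent conversion adds incoherently and cannot weaken a lower bound.

\begin{table}[h]
\caption{Nuclear inputs \cite{KKO} and derived constants. For Al, $S^p=0.0155$ and $S^n=0.0167$.}
\centering\small
\begin{tabular}{|c|c|c|c|c|c|}\hline
 & $V^p$ & $V^n$ & $\Gamma_{\rm capt}$ ($10^6$ s$^{-1}$) & $p_A$ & $k_A$\\ \hline
Al & 0.0161 & 0.0173 & 0.705 & 1.46 & 1.024\\
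Ti & 0.0396 & 0.0468 & 2.59 & 2.58 & 1.057\\
Au & 0.0974 & 0.146 & 13.07 & 3.74 & 1.143\\ \hline
\end{tabular}
\end{table}

\section{Left-handed currents and the breaking of the generation number by the Cabibbo angle}

An interaction of the quark doublets cannot be aligned with both up and down quarks. Blum, Grossman, Nir and Perez used this fact to combine $K^0$ and $D^0$ mixing \cite{BGNP}. We apply their idea to conversion, where the two contributions interfere in one amplitude. In this section $T_{u,d}$ and $\theta_{u,d}$ refer to left-handed quarks, and $c_S^X=0$.

Consider the traceless Hermitian matrix $D=\hat u\hat u^\dagger-\hat d\hat d^\dagger$. Since $|\hat u^\dagger\hat d|=\cos\vartheta_c$, we have ${\rm Tr}\,D^2=2\sin^2\vartheta_c$. Its elements are $D_{12}=T_u-T_d$ and $D_{22}=\sin^2\theta_u-\sin^2\theta_d$. Hence, for any angles and phases,
\begin{equation}\label{id}
|T_u-T_d|^2=\sin^2\vartheta_c-(\sin^2\theta_u-\sin^2\theta_d)^2 .
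\end{equation}
We take approximate conservation of $G$ to mean
\begin{equation}\label{adm}
\theta_u\le\vartheta_c,\qquad\theta_d\le\vartheta_c ,
\end{equation}
so that the Cabibbo angle is not a difference of larger angles. This covers up alignment, down alignment and all intermediate cases. Right-handed mixing is not restricted. With $\kappa=\sin\vartheta_c\cos\vartheta_c=0.219$, Eqs.~(\ref{T}), (\ref{id}) and (\ref{adm}) give
\begin{equation}\label{key}
|T_u-T_d|\ge\kappa,\qquad |T_u|\le\kappa,\qquad|T_d|\le\kappa .
\end{equation}
We draw three consequences.

\medskip\noindent{\bf 1. A bound for one target.}
Regard $c_f=(c_f^L,c_f^R)$ as a vector in the space of electron chiralities. Suppose that a unit vector $n$ is orthogonal to both $c_{u_R}$ and $c_{d_R}$. Such an $n$ exists if the right-handed quarks do not couple, or if both couple to the same lepton current. Put $\alpha=n^\dagger c_{u_L}$ and $\beta=k_An^\dagger c_{d_L}$.

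Projecting the amplitude in Eq.~(\ref{F}) on $n$ removes all right-handed mixing and leaves
\[
\alpha T_u+\beta T_d=\beta(T_d-T_u)+(\alpha+\beta)T_u=\alpha(T_u-T_d)+(\alpha+\beta)T_d .
\]
The triangle inequality and Eq.~(\ref{key}) now give
\begin{equation}\label{one}
\sqrt{F_A}\ \ge\ \kappa\sqrt{N_Kp_A}\,\Big[\max(|\alpha|,|\beta|)-|\alpha+\beta|\Big].
\end{equation}
If $\alpha/\beta$ is real and negative, the bracket equals $\min(|\alpha|,|\beta|)$.

\medskip\noindent{\bf 2. The six-dimensional model.}
In Refs.~\cite{L,FLNT} the interaction comes from Kaluza--Klein modes of the electroweak bosons that carry one unit of $G$. Their sum gives $c_f^X=-\zeta R^2(g^2I_3^XI_3^f+g'^2Y^XY^f)$, where $R$ is the compactification radius and $\zeta\simeq0.4$. With $c_0=\zeta g^2R^2/4$ and $t=\tan^2\vartheta_W=0.30$,
\begin{equation}
\begin{array}{ll}
c_{u_L}=c_0\,(1+t/3,\ 2t/3), & c_{u_R}=\frac43tc_0\,(1,\ 2),\\[3pt]
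c_{d_L}=c_0\,(-1+t/3,\ 2t/3),\quad & c_{d_R}=-\frac23tc_0\,(1,\ 2).
\end{array}
\end{equation}
The choice $n=(2,-1)/\sqrt5$ removes the whole hypercharge exchange. It gives $\alpha=2c_0/\sqrt5$ and $\beta=-k_A\alpha$, so that
\begin{equation}\label{F6}
F_A\ge\tfrac45\,\kappa^2p_AN_Kc_0^2 .
\end{equation}
From Eq.~(\ref{BL}),
\begin{equation}\label{B6}
B_L=N_Kc_0^2\left[0.85|a_L|^2+0.20|a_R|^2-0.20\,{\rm Re}(a_La_R^*)\right]\le1.25\,N_Kc_0^2 .
\end{equation}
As a check, $a_L=a_R=1$ and $g^2=0.425$ turn the limit on $B_L$ into $1/R>63$~TeV, in agreement with the 64~TeV of Refs.~\cite{L,FLNT}. Dividing Eq.~(\ref{F6}) by Eq.~(\ref{B6}), we find
\begin{equation}\label{main}
\frac{F_A}{B_L}\ \ge\ 0.64\,\kappa^2p_A=0.045\ ({\rm Al}),\quad0.079\ ({\rm Ti}),\quad0.115\ ({\rm Au}).
\end{equation}

The constant cannot be raised within the range (\ref{adm}). Take unmixed down quarks with $a_R=-a_L$, which is a choice of the relative sign of the two mass terms. Take also $T_{u_R}=-\frac34T_u$. Then $z_d=0$ and $z_u=c_0T_u(0.8,-0.4)$ with $|T_u|=\kappa$, and both (\ref{F6}) and (\ref{B6}) are equalities.

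The titanium bound exceeds the estimates (\ref{old}) by factors of $400$ and $4\times10^4$, and it survives the limit $\varepsilon_L\to0$. It is also stable against changes in our assumptions:
\begin{itemize}
\item[a)] By Eq.~(\ref{old}), lepton mixing with $\varepsilon_L=10^{-2}$ shifts $\sqrt{F_{\rm Ti}/B_L}\ge0.28$ by about $0.014$ at most.
\item[b)] Suppose $\theta_u$ and $\theta_d$ may reach $2\vartheta_c$. Since $|\theta_u-\theta_d|\le\vartheta_c$, Eq.~(\ref{id}) gives $|T_u-T_d|\ge\sin\vartheta_c\cos3\vartheta_c$. With $|T_d|\le\frac12\sin4\vartheta_c$ we get $|T_u-k_{\rm Al}T_d|\ge0.165$. The aluminum bound falls only to $0.025$.
\end{itemize}
Like Eq.~(\ref{old}), Eq.~(\ref{main}) is a tree-level result.

\medskip\noindent{\bf 3. A bound for two targets.}
Consider purely left-handed quark currents with one electron chirality, and put $r=c_{u_L}/c_{d_L}$. For $r>0$ a suitable alignment cancels the amplitude $c_{d_L}b_A$, where $b_A=rT_u+k_AT_d$, on any one nucleus. It cannot do so on two, because
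\[
(k_{\rm Au}+r)\,b_{\rm Al}-(k_{\rm Al}+r)\,b_{\rm Au}=r\,(k_{\rm Au}-k_{\rm Al})(T_u-T_d).
\]
We apply the Cauchy--Schwarz inequality to the left side, Eq.~(\ref{key}) to the right side, and use $B_L\le N_K|c_{d_L}|^2$. For every complex $r$ this gives
\begin{equation}\label{two}
\frac{F_{\rm Al}+F_{\rm Au}}{B_L}\ \ge\
\frac{\kappa^2\,|r|^2\,(k_{\rm Au}-k_{\rm Al})^2}{|k_{\rm Au}+r|^2/p_{\rm Al}+|k_{\rm Al}+r|^2/p_{\rm Au}} .
\end{equation}
The right side is $1.6\times10^{-4}$ for $r=1$, as for an electroweak-singlet horizontal boson. It exceeds $4\times10^{-6}$ whenever $|r|\ge0.1$. If both electron chiralities are present, the rates add and the smaller of the two bounds holds. These numbers depend on $k_{\rm Au}-k_{\rm Al}$, so they are more sensitive to the neutron distribution than those in Eq.~(\ref{main}).

\section{Interactions with no tree-level conversion}

We now turn to the case most favorable to kaons. Let the down-quark and charged-lepton Yukawa matrices be diagonal in the $G$ basis at the scale $\Lambda=100$~TeV of the new interaction. Let $c_{u_R}=0$, and neglect neutrino Yukawa couplings. Then $G$ is broken only by the up-quark Yukawa matrix $Y_u$.

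For left-handed currents, Eqs.~(\ref{BL}) and (\ref{F}) reduce to the result of Ref.~\cite{HTV},
\begin{equation}\label{tree}
F_{\rm Al}/B_L=p_{\rm Al}\kappa^2|r|^2=0.070\,|r|^2 .
\end{equation}
The tree-level rate vanishes for $r=0$ and for the four coefficients $c_{d_R}^X$, $c_S^X$. Three SM effects make it nonzero.

\medskip\noindent{\bf 1. $W$ loops.}
The case $r=0$, or $C^{(1)}_{lq}=C^{(3)}_{lq}$, arises from a weak-singlet vector leptoquark. This relation is known not to survive renormalization \cite{FPP}. With a dot denoting $16\pi^2\,d/d\ln\mu$, the $SU(2)$ terms of the one-loop equations are \cite{RGE}
\[
\dot C^{(1)}_{lq}=9g^2C^{(3)}_{lq},\qquad \dot C^{(3)}_{lq}=3g^2C^{(1)}_{lq}-6g^2C^{(3)}_{lq}.
\]
The hypercharge terms rescale both coefficients equally. Hence $\dot r=6g^2(1-2r)$, and
\begin{equation}
r(M_W)=\tfrac12\left(1-e^{12\xi}\right)=-0.12,\qquad \xi=\int_{M_W}^\Lambda\frac{g^2\,d\ln\mu}{16\pi^2}=0.018 .
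\end{equation}
Equation (\ref{tree}) then gives $F_{\rm Al}/B_L\simeq1\times10^{-3}$.

\medskip\noindent{\bf 2. Top-quark loops.}
The down-quark Yukawa matrix does not stay diagonal below $\Lambda$, so the mass eigenstates rotate. This effect was studied in general in Ref.~\cite{AK}; see \cite{PS} for running effects in other LFV settings.

Write a scalar quark bilinear as $\bar d_LZd_R$, with a flavor matrix $Z$. If Yukawa couplings other than $y_t$ are neglected in loops, the flavor structure of the right-handed current does not run. Apart from flavor-blind terms \cite{RGE},
\[
\dot Y_d=-\tfrac32y_t^2\,\Pi\,Y_d,\qquad \dot Z=\tfrac12y_t^2\,\Pi\,Z,\qquad \Pi_{ij}=V_{ti}^*V_{tj}.
\]
At the weak scale, therefore, $Y_d\to(1+\frac32\eta\Pi)Y_d$ and $Z\to(1-\frac12\eta\Pi)Z$, where
\[
\eta=\int_{m_t}^\Lambda\frac{y_t^2\,d\ln\mu}{16\pi^2}\simeq0.026
\]
for $y_t$ falling from $0.94$ to $0.70$. Put $\delta=\eta\Pi_{12}$. With $|V_{td}V_{ts}|=3.5\times10^{-4}$ we have $|\delta|=9.1\times10^{-6}$.

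Diagonalizing $Y_dY_d^\dagger$ and $Y_d^\dagger Y_d$ to first order in $\delta$ and in $\rho=m_d/m_s$ gives
\[
\hat d_L=(1,-\tfrac32\delta^*),\quad \hat s_L=(\tfrac32\delta,1),\quad
\hat d_R=(1,-3\rho\delta^*),\quad \hat s_R=(3\rho\delta,1).
\]
Together with the change in $Z$, this turns the three bilinears into
\begin{eqnarray}
\bar d_{R2}\gamma_\alpha d_{R1}&\to&\bar s_R\gamma_\alpha d_R-3\rho\delta\,(\bar d_R\gamma_\alpha d_R-\bar s_R\gamma_\alpha s_R),\nonumber\\
\bar d_{L2}d_{R1}&\to&\bar s_Ld_R-2\delta\,\bar d_Ld_R+3\rho\delta\,\bar s_Ls_R,\label{rot}\\
\bar d_{R2}d_{L1}&\to&\bar s_Rd_L+\delta\,\bar s_Rs_L-3\rho\delta\,\bar d_Rd_L.\nonumber
\end{eqnarray}
Mixing into operators of other chirality costs two light Yukawa couplings and is negligible.

For the scalar terms we use $\sigma_q=m_q\langle N|\bar qq|N\rangle$, with $\sigma_d\simeq\sigma_s\simeq40$~MeV \cite{sigma}. Equations (\ref{BL})--(\ref{F}) and (\ref{rot}) then give, for one operator at a time,
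\begin{equation}\label{SD}
\frac{F_{\rm Al}}{B_L}=\left\{\begin{array}{lll}
p_{\rm Al}k_{\rm Al}^2\,|3\rho\delta|^2&=2.9\times10^{-12}&(c^X_{d_R}),\\[3pt]
p_S\,|2\delta\,\sigma_d/m_d|^2&=2.6\times10^{-11}&(c_S^R),\\[3pt]
p_S\,|\delta\,(\sigma_s-3\sigma_d)/m_s|^2&=6.6\times10^{-14}&(c_S^L).
\end{array}\right.
\end{equation}
Here $p_S=m_\mu^5(S^p+S^n)^2/(\Gamma_{\rm capt}N_K\chi^2)=1.09\times10^{-3}$. In the second line we dropped a strange-quark term of relative size $\frac32\rho^2$.

\medskip\noindent{\bf 3. Long-distance weak interactions.}
Even a pure $\bar sd$ operator in the low-energy mass basis induces conversion, because the nonleptonic weak interaction can restore the strangeness. This contribution need not carry the factors $V_{td}V_{ts}$ or $m_d/m_s$, so it must be calculated before Eq.~(\ref{SD}) can be trusted. A related mechanism, kaon exchange with a weak $KNN$ vertex, was used for electric dipole moments in Ref.~\cite{EGP}.

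At leading order in chiral perturbation theory, the weak baryon transitions are described by \cite{hyp}
\[
{\cal L}_w=h_D\,{\rm Tr}\,\bar B\{\lambda_6,B\}+h_F\,{\rm Tr}\,\bar B[\lambda_6,B].
\]
The weak mass term has been removed by a rotation of the left-handed quarks. The accompanying right-handed rotation is smaller by a factor of order $\rho$. The measured $S$-wave amplitudes \cite{hyp} fix
\[
|h_F-h_D|=2f_\pi|A(\Sigma^+\to p\pi^0)|,\qquad |h_D+3h_F|=2\sqrt6f_\pi|A(\Lambda\to n\pi^0)|,
\]
with $f_\pi=92$~MeV and $|A|=3.27\times10^{-7}$ and $2.37\times10^{-7}$. The decay $\Xi\to\Lambda\pi$ fixes the relative sign. Up to an overall sign, $h_D=-1.8\times10^{-8}$~GeV and $h_F=4.2\times10^{-8}$~GeV.

For the transitions $NY=(p\Sigma^+,\,n\Lambda,\,n\Sigma^0)$, the matrix elements of ${\cal L}_w$ and of the $SU(3)$ generator $Q=\int s^\dagger d\,d^3x$ are
\[
W_{NY}=\left(h_D-h_F,\ -\frac{h_D+3h_F}{\sqrt6},\ \frac{h_F-h_D}{\sqrt2}\right),\qquad
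Q_{NY}=\left(-1,\ -\sqrt{\tfrac32},\ \frac1{\sqrt2}\right).
\]
The physical nucleon contains the hyperon $Y$ with amplitude $W_{NY}/(m_Y-m_N)$. Its $\bar sd$ charge is thus $\omega_N=\sum_YW_{NY}Q_{NY}/(m_Y-m_N)$:
\begin{eqnarray}
\omega_p&=&\frac{h_F-h_D}{m_\Sigma-m_N}=2.4\times10^{-7},\nonumber\\
\omega_n&=&\frac{h_D+3h_F}{2(m_\Lambda-m_N)}+\frac{h_F-h_D}{2(m_\Sigma-m_N)}=4.2\times10^{-7}.\label{omega}
\end{eqnarray}
These terms are of order $1/m_s$. States outside the octet are not reached by $Q$ in the $SU(3)$ limit. The axial current contributes through the kaon pole at order $m_\mu h_{D,F}/m_K^2$, which is one chiral order higher and numerically about 10\%.

As a check, let ${\cal L}_w$ have the flavor structure of a quark mass term. Then $(h_D+3h_F)/(h_F-h_D)=3(m_\Lambda-m_N)/(m_\Sigma-m_N)$, and Eq.~(\ref{omega}) gives $\omega_n=2\omega_p$. This is the $d$-quark counting required for a mere rotation of the fields.

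The scalar matrix elements follow from a field redefinition. Set $m_d=0$ and add a constant source $j\,\bar s_Rd_L+{\rm h.c.}$ It is removed by a left-handed $d$--$s$ rotation through $j/m_s$. This adds $\pm(j+j^*)\,{\rm diag}(0,1,-1)/m_s$ to $\lambda_6$ in ${\cal L}_w$. Differentiating the nucleon mass with respect to $j$ gives
\begin{equation}\label{scal}
|\langle p|\bar s_Rd_L|p\rangle|=\frac{|h_F-h_D|}{m_s}=6.4\times10^{-7},\qquad
|\langle n|\bar s_Rd_L|n\rangle|=\frac{2|h_F|}{m_s}=9.0\times10^{-7},
\end{equation}
with a common sign. A source for $\bar s_Ld_R$ is removed instead by a right-handed rotation, which leaves the weak interaction invariant. Its nucleon matrix element therefore vanishes, up to terms smaller than (\ref{scal}) by $m_d/m_s$ or $m_\mu^2/m_K^2$.

Inserting $g_V^N=\frac12c_{d_R}\omega_N$ or $g_S^N=c_S^L\langle N|\bar s_Rd_L|N\rangle$ in Eq.~(\ref{FN}), we find for the long-distance terms alone
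\begin{equation}\label{LD}
F_{\rm Al}/B_L\simeq7\times10^{-14}\quad(c^X_{d_R}),\qquad F_{\rm Al}/B_L\simeq3\times10^{-15}\quad(c_S^L).
\end{equation}
For these operators, defined in the low-energy mass basis, Eq.~(\ref{LD}) replaces the zeros of Ref.~\cite{HTV}. It is a leading-order, one-body result. The same Lagrangian describes $P$-wave hyperon decays poorly, so an error of a factor of two in the amplitude is possible.

In amplitude, the terms (\ref{LD}) are 16\% and 20\% of the corresponding terms in Eq.~(\ref{SD}). They do not change its orders of magnitude. We have not calculated the non-logarithmic weak-scale corrections, of relative order $1/\ln(\Lambda/m_t)$. We estimate that the rates (\ref{SD}) are good to a factor of two or three.

\section{Prospects for future searches}

Table~3 collects the results. Its last column shows the $K_L^0$ sensitivity needed to match a conversion experiment at $F_{\rm Al}=10^{-16}$.

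\begin{table}[h]
\caption{Conversion relative to $K_L^0\to e^\mp\mu^\pm$. The first row holds for all quark mixing allowed by Eq.~(\ref{adm}). The other rows assume the alignment of Section~4.}
\centering\small
\begin{tabular}{|l|l|c|c|}\hline
Interaction & Source of conversion & $F_{\rm Al}/B_L$ & Equivalent $B_L$\\ \hline
Six-dimensional model & Cabibbo angle & $\ge0.045$ & $\le2.2\times10^{-15}$\\
Left-handed, $|r|=1$ \cite{HTV} & Cabibbo angle & $0.070$ & $1.4\times10^{-15}$\\
Left-handed, $r(\Lambda)=0$ & $W$ loop & $1\times10^{-3}$ & $1\times10^{-13}$\\
Scalar $\bar s_Ld_R$ & top loop & $3\times10^{-11}$ & $4\times10^{-6}$\\
Right-handed vector & top loop & $3\times10^{-12}$ & $3\times10^{-5}$\\
Scalar $\bar s_Rd_L$ & top loop & $7\times10^{-14}$ & $\sim10^{-3}$\\ \hline
\end{tabular}
\end{table}

\begin{itemize}
\item[a)] In the six-dimensional model, Eq.~(\ref{F6}) and the existing gold limit give $1/R>65$~TeV, as strong as the kaon bound. A null result at $F_{\rm Al}=10^{-16}$ would give $1/R\gtrsim470$~TeV. This is beyond the 298~TeV reach of the kaon experiment suggested in Ref.~\cite{L}.

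\item[b)] For the left-handed singlet vector leptoquark, a kaon experiment at $10^{-14}$ would be about ten times more sensitive in rate than conversion at $10^{-16}$.

\item[c)] Kaon decays stay ahead for every combination of the four coefficients $c^X_{d_R}$, $c^X_S$, including combinations that cancel in $B_L$. To see this, put $x=\sqrt{N_K}\,\|c_{d_R}\|$ and $y=\sqrt{N_K}\,\chi\|c_S\|$, with norms taken over $X$. In these units the pure vector and pure scalar rates in Eq.~(4.4) of Ref.~\cite{DFGM} are $B_+=(0.15x)^2$ and $(0.024y)^2$. The triangle inequality gives
\[
\sqrt{B_L}\ge y-x,\qquad \sqrt{B_+}\ge0.15x-0.024y .
\]
With $B=\max(B_L,B_+)$ it follows that $x\le8.2\sqrt B$ and $y\le9.2\sqrt B$. Equation (\ref{SD}) gives $\sqrt{F_{\rm Al}}\le(1.7x+5.1y)\times10^{-6}$. To the accuracy of that equation, therefore,
\begin{equation}\label{unif}
F_{\rm Al}\lesssim4\times10^{-9}\max(B_L,B_+)\lesssim5\times10^{-20}.
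\end{equation}

\item[d)] The right-handed case has a simple renormalizable realization. Take a weak-singlet scalar leptoquark $\phi$ of charge $4/3$ and mass $M$, impose baryon number, and assign $G$ so that the couplings
\[
(y_1\,\overline{d_R^{\,c}}\,\mu_R+y_2\,\overline{s_R^{\,c}}\,e_R)\,\phi+{\rm h.c.}
\]
are allowed. Exchange of $\phi$ gives $c^R_{d_R}=y_1y_2^*/2M^2$ \cite{HTV}. For $M/\sqrt{|y_1y_2|}=224$~TeV, $B_L$ is at its present limit while $F_{\rm Al}\sim10^{-23}$.
\end{itemize}

The alignment at $\Lambda$ used in b)--d) is an assumption about the origin of the Yukawa couplings. If right-handed mixing is already present at $\Lambda$, Eq.~(\ref{F}) gives $F_{\rm Al}/B_L\simeq1.5\,\theta_{d_R}^2$ for the right-handed current. For example, a triangular down-quark mass matrix that supplies the whole Cabibbo angle has $\theta_{d_R}\simeq\vartheta_cm_d/m_s$. The ratio is then $2\times10^{-4}$, and a kaon search at $10^{-14}$ is still the more sensitive one.

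\section{Conclusions}

An approximately conserved generation number does not by itself put kaon decays far ahead of muon conversion. The outcome depends on the chirality of the quark current.

In the six-dimensional model, $B_L/F_{\rm Al}$ cannot exceed about 22 for any quark mixing in the range (\ref{adm}). Mu2e and COMET will therefore cover the kaon search proposed for that model. For general left-handed currents, Eq.~(\ref{two}) limits what can be gained by tuning the alignment.

For aligned right-handed and scalar currents, the advantage of the $K_L^0$ decay is $10^{10}$--$10^{13}$ once SM loops and long-distance effects are included. Present kaon limits then put conversion more than three orders of magnitude below $10^{-16}$, for any mixture of these couplings. These interactions give the strongest case for new searches for $K_L^0\to e^\mp\mu^\pm$ and $K^+\to\pi^+\mu^+e^-$.

\end{document}
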